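# A maximum-principle proof of Delarue's homogenization theorem for quasilinear parabolic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delarue (2004) proved periodic homogenization for quasilinear parabolic systems with a singular drift and a singular source, using forward–backward SDEs and a family of "auxiliary SDEs". We give a short proof based on one scalar differential inequality. We compare the oscillating solution with the solution of the limit system mollified at scale $1/n$. The mollification produces a one-sided error $O(1/n)$, while the Gronwall factor is only $n^{o(1)}$. The proof gives uniform rather than pointwise convergence, under slightly weaker assumptions. We also deduce the probabilistic form of the theorem.

## 1. The theorem

### 1.1. Setting

Let $\mathbb T=\mathbb R^P/\mathbb Z^P$. We use the variables $\xi\in\mathbb T$, $y\in\mathbb R^Q$ and $z\in\mathbb R^{Q\times P}$. On deterministic functions, the subscripts $t,x,\xi,y$ denote derivatives. Scalar operators such as $a:D^2=\sum a_{ij}\partial_i\partial_j$ act componentwise.

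The unknown $\theta_\varepsilon:[0,T]\times\mathbb R^P\to\mathbb R^Q$ solves
$$
\partial_t\theta_\varepsilon+\tfrac12a:D^2\theta_\varepsilon+\nabla\theta_\varepsilon\,(\varepsilon^{-1}b+c)+\varepsilon^{-1}e+f=0,\qquad \theta_\varepsilon(T)=H. \tag{1.1}
$$
Here $a,b,e$ are evaluated at $(x/\varepsilon,\theta_\varepsilon)$, and $c,f$ at $(x/\varepsilon,\theta_\varepsilon,\nabla\theta_\varepsilon)$. We assume:

**(A1)** The functions $a$ and $H$ are bounded and Lipschitz, and $a=a^*\ge\lambda I$ with $\lambda>0$. The functions $c,f$ are continuous, and $|c|+|f|\le\Lambda(1+|y|+|z|)$.

**(A2)** For each $R$ there is $K_R$ such that, for $|y|,|y'|,|z|\le R$ and all $\xi,z'$,
$$
\begin{aligned}
|c(\xi,y',z')-c(\xi,y,z)|&\le K_R(|y'-y|+|z'-z|),\\
|f(\xi,y,z')-f(\xi,y,z)|&\le K_R|z'-z|,\\
\langle y'-y,\ f(\xi,y',z)-f(\xi,y,z)\rangle&\le K_R|y'-y|^2 .
\end{aligned}
$$

**(A3)** The functions $a,b,e$ and their first and second $y$-derivatives are bounded and continuous.

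These conditions follow from Assumption $(\mathcal H)$ of [D04], where $a=\sigma\sigma^*$ with $\sigma$ bounded and Lipschitz. That assumption also requires $b,c$ to be one-sided Lipschitz in $\xi$ and $e,f$ to be Lipschitz in $\xi$ (for $c,f$, locally uniformly in $(y,z)$).

Let $\mathcal V$ be the space of bounded continuous functions on $[0,T]\times\mathbb R^P$ that are Lipschitz in $x$, uniformly in $t$, and belong to $W^{1,2,q}_{\rm loc}([0,T)\times\mathbb R^P)$ for every $q<\infty$.

The definition printed in [D04] asks for Sobolev regularity up to $t=T$. This is a slip, since it would force the Lipschitz function $H$ to be $C^1$. Our space is the one used in the proof there; see [D04, (D.4)].

Put $L_y=\frac12a(\cdot,y):D_\xi^2+b(\cdot,y)\cdot\nabla_\xi$. The invariant density $p$ and the correctors $\hat b,\hat e$ are defined by
$$
L_y^*p(\cdot,y)=0,\qquad \int_{\mathbb T}p\,d\xi=1, \tag{1.2}
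$$
$$
L_y\hat b+b=0,\qquad L_y\hat e+e=0,\qquad \int_{\mathbb T}\hat b\,d\xi=0,\qquad\int_{\mathbb T}\hat e\,d\xi=0. \tag{1.3}
$$
Write $\overline F=\int_{\mathbb T}F\,p(\xi,y)\,d\xi$ and $\Psi_{\xi y}[M]=\sum_{i,j}\Psi_{\xi_iy_j}M_{ij}$. Set
$$
\begin{aligned}
\alpha(\xi,y)&=(I+\hat b_\xi)\,a\,(I+\hat b_\xi)^*,\\
G(\xi,y,z)&=z(I+\hat b_\xi)+\hat e_\xi,\\
U(\xi,y,Z)&=(I+\hat b_\xi)\,c(\xi,y,Z)-\hat b_ye+\hat b_{\xi y}[aZ^*],\\
V(\xi,y,Z)&=f(\xi,y,Z)+\hat e_\xi\,c(\xi,y,Z)-\hat e_ye+\hat e_{\xi y}[aZ^*].
\end{aligned}
$$
The homogenized coefficients are $\bar\alpha(y)$, $\bar u(y,z)=\overline{U(\xi,y,G)}$ and $\bar v(y,z)=\overline{V(\xi,y,G)}$. They are those of [D04], whose functions $u,v$ are $U,V$ evaluated at $Z=z+\hat e_\xi$. The limit system is
$$
\partial_t\theta+\tfrac12\bar\alpha(\theta):D^2\theta+\nabla\theta\,\bar u(\theta,\nabla\theta)+\bar v(\theta,\nabla\theta)=0,\qquad\theta(T)=H. \tag{1.4}
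$$

**Theorem 1.** *Assume (A1)–(A3).*

1. *For each $\varepsilon>0$, system (1.1) has a unique solution $\theta_\varepsilon\in\mathcal V$.*
2. *For each $y$, problem (1.2) has a unique solution in $W^{1,2}(\mathbb T)$, and it is positive.*

*Assume also that $\bar b=0$ and $\bar e=0$ for all $y$.*

3. *For each $y$, problem (1.3) has a unique solution in $\bigcap_qW^{2,q}(\mathbb T)$. The derivatives of $\hat b,\hat e$ used above exist and are bounded and continuous.*
4. *System (1.4) has a unique solution $\theta\in\mathcal V$, and*
$$\lim_{\varepsilon\to0}\ \sup_{[0,T]\times\mathbb R^P}|\theta_\varepsilon-\theta|=0 .$$

This contains the main theorem, Theorem (HP), of [D04]. Its probabilistic counterpart, Theorem (PHP), is treated in Section 7.

### 1.2. Previous work and what is new

The linear theory is classical [BLP]. Semilinear equations were treated by Buckdahn, Hu and Peng [BHP] and by Pardoux [P]. Buckdahn and Hu [BH] treated quasilinear systems with smooth coefficients. Delarue [D04] proved the theorem under $(\mathcal H)$, with pointwise convergence. He reports a second proof in his thesis, which also uses auxiliary SDEs. I know of no other proof in this generality. Later work concerns different settings, such as degenerate random media [DR], semilinear Neumann problems [CW], and forward–backward systems with a dissipative fast variable [SWY].

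The natural strategy is to compare $\theta_\varepsilon$ with a smooth solution $\zeta_n$ of (1.4) mollified at scale $1/n$. Because $\bar\alpha$ depends on the solution, this produces the Gronwall factor
$$\exp\Big(C\int_0^T\|D^2\zeta_n(t)\|_\infty\,dt\Big).$$
Since $f$ is only continuous and monotone in $y$, Schauder theory gives no bound that is uniform in $n$. The lack of such a bound is the reason why [D04, §3.4] abandons the direct comparison.

We show that no uniform bound is needed. The Gronwall factor is $n^{o(1)}$ (Lemma 6), and monotonicity makes the error that it multiplies $O(1/n)$, whatever the modulus of continuity of $f$ (Lemma 7). This removes the auxiliary SDEs, the regularization of $p$, and the induction over short time intervals in the convergence proof.

There are two further simplifications.

- We insert the unknown $\theta_\varepsilon$ itself into a two-scale expansion and apply the maximum principle to the squared error. Terms quadratic in $\nabla\theta_\varepsilon$ are then absorbed pointwise. Theorem 1 needs neither the $\varepsilon$-uniform a priori estimates nor the ergodic theorem of [D04, Appendices B and C].
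- All regularity in $y$ of the cell problems follows from smoothness of operator inversion. This replaces [D04, Appendix A].

Several ingredients are standard. Correctors combined with the maximum principle go back to [BLP]; see also Evans [E]. Comparison with a regularized limit problem is used in [BHP, D04]. Playing a logarithmic loss against a power is familiar from Yudovich [Y], from Brezis and Gallouet [BG], and, for backward SDEs, from Bahlali [B]. The compactness argument for existence and the proof that $\bar\alpha$ is elliptic follow [D04]. No result of [D04] is assumed.

## 2. Classical tools

We use four classical facts. None concerns homogenization.

**(T1) Smooth systems** ([LSU, Ch. VII], [MPY], [D02, Lemma 2.1], [D03]). Consider, without any periodicity,
$$
\partial_t\theta+\tfrac12a(x,\theta):D^2\theta+\nabla\theta\,c(x,\theta,\nabla\theta)+f(x,\theta,\nabla\theta)=0,\qquad\theta(T)=H. \tag{2.1}
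$$
Suppose the data satisfy (A1) and are $C_b^\infty$, that is, bounded with all their derivatives. Then there is a $C_b^\infty$ solution, and $|\theta|+|\nabla\theta|$ is bounded in terms of $P,Q,T$ and the constants in (A1). The bounds on higher derivatives come from Schauder theory and depend on the higher derivatives of the data.

This is the only nonlinear result used for Theorem 1. It is also an input to [D04].

**(T2) The maximum principle, in Dynkin's form** ([SV], [K, Ch. 2]). Let $\mathcal L=\partial_t+\frac12A:D^2+\beta\cdot\nabla$. Suppose $\beta(t,x)$ is bounded and measurable, and $A(t,x)$ is bounded, continuous, uniformly elliptic and Lipschitz in $x$. The associated diffusion $X$ started at $(t,x)$ exists and is unique in law. Its graph spends no time in null sets, and Itô's formula holds for functions in $\bigcap_qW^{1,2,q}_{\rm loc}$.

By localization, if $\Phi\in\mathcal V$ is scalar and $\mathcal L\Phi\ge F$ on $[t,s]\times\mathbb R^P$, with $F$ of constant sign, then
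$$
\Phi(t,x)+\mathbf E\int_t^sF(r,X_r)\,dr\le\mathbf E\,\Phi(s,X_s). \tag{2.2}
$$
If $\mathcal L\Phi$ is bounded, apply this to $\pm\Phi$ and use $\mathbf E|X_s-x|\le C\sqrt{s-t}$. We get
$$
|\Phi(t,x)-\Phi(s,x')|\le C\big(|t-s|^{1/2}+|x-x'|\big), \tag{2.3}
$$
where $C$ depends only on $P,T$ and bounds for $A,\beta,\nabla\Phi,\mathcal L\Phi$. In particular, under (A1), every solution $\theta\in\mathcal V$ of (2.1) satisfies (2.3), and so does $a(x,\theta(t,x))$.

**(T3) Linear parabolic estimates** ([LSU, Ch. IV]). Suppose in addition that $\beta=0$ and that $A$ satisfies (2.3). Then $X$ has a transition density $\Gamma$, and
$$
|D_x^j\Gamma(t,x;s,x')|\le C(s-t)^{-(P+j)/2}\exp\Big(-\frac{|x-x'|^2}{C(s-t)}\Big),\qquad j=0,1,2. \tag{2.4}
$$
For $s+2r^2\le T$, let $\mathcal C_k=[s,s+kr^2]\times\{|x-x_0|\le kr\}$, $k=1,2$. For $\Phi\in\mathcal V$ and $1<q<\infty$,
$$
\Big(\frac1{|\mathcal C_1|}\int_{\mathcal C_1}|\partial_t\Phi|^q+|D^2\Phi|^q\Big)^{1/q}\le C_q\Big(r^{-2}\operatorname*{osc}_{\mathcal C_2}\Phi+\|\mathcal L\Phi\|_\infty\Big). \tag{2.5}
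$$
The constants depend on $A$ only through its bound, its ellipticity constant and its constant in (2.3).

**(T4) Linear elliptic theory on $\mathbb T$** ([GT, Chs. 8 and 9]). Let $L=\frac12a:D^2+b\cdot\nabla$, with $a$ Lipschitz and uniformly elliptic and $b$ bounded and measurable. Let $\max(P,2)<q<\infty$.

- The maps $L:W^{2,q}\to L^q$ and $L^*:W^{1,2}\to W^{-1,2}$ are Fredholm of index zero, and $\|\phi\|_{2,q}\le C(\|L\phi\|_q+\|\phi\|_q)$.
- If $\phi\in W^{2,q}$ and $L\phi$ has constant sign, then $\phi$ is constant (strong maximum principle).
- Nonnegative $W^{1,2}$ solutions of $L^*p=0$ satisfy $\sup p\le C\inf p$ (Harnack's inequality).

The constants depend only on $P,q$ and the stated bounds for $a,b$.

## 3. The cell problem

Call $\Psi(t,x,\xi,y)$ *regular* if, for every $q<\infty$, the map $(t,x,y)\mapsto\Psi(t,x,\cdot,y)\in W^{2,q}(\mathbb T)$ is $C^2$ and is bounded together with its first two derivatives. By Sobolev embedding, $\Psi$ and $\Psi_\xi$ then have bounded continuous derivatives up to order two in $(t,x,y)$.

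**Lemma 2.**

(a) *Problem (1.2) has a unique solution in $W^{1,2}$. It satisfies $C^{-1}\le p\le C$ and $\|p(\cdot,y)-p(\cdot,y')\|_1\le C|y-y'|$.*

(b) *If $\bar b=0$ and $\bar e=0$, then (1.3) has a unique solution, and $\hat b,\hat e$ are regular.*

(c) *Let $F(t,x,\xi,y)$ be bounded and Borel on $\{|y|\le R\}$, and uniformly continuous there in $(t,x,y)$, uniformly in $\xi$. For each $\delta>0$ there is a regular $\phi$ such that $|L_y\phi+F-\overline F|\le\delta$ for $|y|\le R$.*

*Proof.* Define $S_y:W^{2,q}\to L^q$ by $S_y\phi=\int_{\mathbb T}\phi-L_y\phi$. It has index zero. If $S_y\phi=0$, then $L_y\phi$ is constant, so $\phi$ is constant, and hence $\phi=0$. Thus $S_y$ is invertible.

The inverses are bounded uniformly in $y$. Otherwise there would be $y_j,\phi_j$ with $\|\phi_j\|_{2,q}=1$ and $S_{y_j}\phi_j\to0$. Along a subsequence, $a(\cdot,y_j)$ converges uniformly, $b(\cdot,y_j)$ converges weak-$*$, and $\phi_j\to\phi$ in $C^1$ and weakly in $W^{2,q}$. The estimate in (T4) gives $\phi\ne0$. But $S\phi=0$ for the limit operator $S$, which is injective by the argument above. This is a contradiction.

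By (A3), $y\mapsto S_y$ is $C^2$ in operator norm, with bounded derivatives. Inversion is smooth, so the same holds for $y\mapsto S_y^{-1}$.

(a) The range of $L_y^*$ annihilates constants. Since the index is zero, the kernel contains some $p\ne0$. For $F\in L^q$ and $\phi=S_y^{-1}F$, we have $L_y\phi+F=m$, where $m=\int\phi$. Integrating against $p$ gives $\int Fp=m\int p$. As $F$ is arbitrary, $\int p\ne0$, and the normalization $\int p=1$ determines $p$. Thus
$$
L_yS_y^{-1}F+F=\overline F=\int_{\mathbb T}S_y^{-1}F\,d\xi. \tag{3.1}
$$
If $F\ge0$, then $m\ge0$, since otherwise $L_y\phi<0$, contradicting (T4). Hence $p\ge0$, and Harnack's inequality gives the two-sided bound. The Lipschitz bound follows from (3.1), because $S_y^{-1}$ is Lipschitz in $y$.

(b) By (3.1) and the centering conditions, (1.3) is equivalent to $\hat b=S_y^{-1}b$ and $\hat e=S_y^{-1}e$. These functions are regular by (A3).

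(c) Extend $F$ by projecting $(t,y)$ onto $[0,T]\times\{|y|\le R\}$. Mollify in $(t,x,y)$ to obtain $F'$ with $|F-F'|\le\delta/2$. Then $\phi=S_y^{-1}F'$ is regular, and (3.1) gives the claim. ∎

This proves parts 2 and 3 of Theorem 1. Whenever correctors appear below, we assume $\bar b=0$ and $\bar e=0$.

**Lemma 3.** *The data $(\bar\alpha,\bar u,\bar v,H)$ satisfy (A1) and (A2) in place of $(a,c,f,H)$.*

*Proof.* The derivatives of $\hat b,\hat e$ in the definitions are bounded, continuous and Lipschitz in $y$. So $\alpha$ is bounded and Lipschitz in $y$, and $(U,V)$ has the properties required of $(c,f)$.

These properties survive the substitution $Z=G(\xi,y,z)$, because $G$ has linear growth, is Lipschitz in $z$, and is Lipschitz in $y$ for bounded $z$. They survive averaging because $p\ge0$ and $y\mapsto p(\cdot,y)\in L^1$ is Lipschitz.

Finally, $\int\hat b_\xi\,d\xi=0$, so Jensen's inequality gives
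$$
\langle\eta,\bar\alpha\eta\rangle\ge\frac\lambda C\int_{\mathbb T}|(I+\hat b_\xi)^*\eta|^2d\xi\ge\frac\lambda C|\eta|^2.\qquad∎
$$

## 4. Solvability and the chain rule

**Lemma 4.** *Under (A1) and (A2), system (2.1) has a unique solution in $\mathcal V$.*

*Proof. Existence.* Convolve the data with smooth probability densities scaled to balls of radius $1/n$. Multiply the mollified $c,f$ by a smooth compactly supported cutoff in $(y,z)$ that equals $1$ on the ball of radius $n$. The new data are $C_b^\infty$ and satisfy (A1) uniformly in $n$. Let $\zeta_n$ be the solutions given by (T1).

The $\zeta_n$ are uniformly bounded and satisfy (2.3) uniformly. By (2.5), they are bounded in $W^{1,2,q}_{\rm loc}([0,T)\times\mathbb R^P)$ for all $q$. By Sobolev embedding, their gradients are uniformly Hölder on each strip $[0,T-\delta]\times\mathbb R^P$.

Hence a subsequence converges locally uniformly on $[0,T]\times\mathbb R^P$. For $t<T$, the gradients converge locally uniformly, and $\partial_t\zeta_n$ and $D^2\zeta_n$ converge weakly in $L^q_{\rm loc}$. The limit belongs to $\mathcal V$ and solves (2.1).

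*Uniqueness.* Let $\theta,\theta'$ be two solutions. Put $w=\theta'-\theta$ and $\mathcal L=\partial_t+\frac12a(x,\theta'):D^2$. Both solutions and their gradients are bounded. Subtracting the equations and using (A1) and (A2) gives
$$
\mathcal L|w|^2\ge\lambda|\nabla w|^2-C|w||\nabla w|-C(1+|D^2\theta|)|w|^2\ge-C'(1+|D^2\theta|)|w|^2. \tag{4.1}
$$
We claim that the transition density of $\mathcal L$ satisfies
$$
\int_t^{t_1}\!\!\int\Gamma(t,x;s,x')\,|D^2\theta(s,x')|\,dx'ds\le C\sqrt{t_1-t},\qquad t<t_1\le T. \tag{4.2}
$$
Split $(t,t_1)$ dyadically towards both endpoints. There are two intervals $J$ of each length $r^2=2^{-j}(t_1-t)$, $j\ge2$, and each lies at distance at least $r^2$ from both endpoints. For a given $J$, tile $\mathbb R^P$ by cubes $\kappa$ of diameter $r$. By (2.3)–(2.5),
$$
\int_{J\times\kappa}|D^2\theta|\le Cr^{P+1},\qquad\sum_\kappa\sup_{J\times\kappa}\Gamma(t,x;\cdot,\cdot)\le Cr^{-P}.
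$$
So $J$ contributes at most $Cr$. Summing over $J$ proves (4.2).

Suppose $w(t_1)=0$, and let $M$ be the supremum of $|w|^2$ over times in $[t_1-\tau,t_1]\cap[0,T]$. By (2.2), (4.1) and (4.2), $M\le C\sqrt\tau\,M$. Thus $M=0$ for a small $\tau$ independent of $t_1$. Starting from $t_1=T$ and iterating gives $w=0$. ∎

For fixed $\varepsilon$, system (1.1) has the form (2.1), with data satisfying (A1) and (A2). So does (1.4), by Lemma 3. All of Theorem 1 is now proved except the convergence.

From now on $0<\varepsilon\le1$ and $Z=\nabla\theta_\varepsilon$. Let
$$
\mathcal L_\varepsilon=\partial_t+\tfrac12a:D^2+(\varepsilon^{-1}b+c)\cdot\nabla,
$$
with coefficients evaluated along $\theta_\varepsilon$. This is a linear scalar operator to which (T2) applies, and $\mathcal L_\varepsilon\theta_\varepsilon=-\varepsilon^{-1}e-f$. Write $\Psi^\varepsilon(t,x)=\Psi(t,x,x/\varepsilon,\theta_\varepsilon(t,x))$.

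**Lemma 5.** *If $\Psi$ is regular, then $\Psi^\varepsilon\in\mathcal V$. Almost everywhere on $\{|\theta_\varepsilon|\le R\}$,*
$$
\begin{aligned}
\nabla\Psi^\varepsilon&=\varepsilon^{-1}\Psi_\xi+O(1+|Z|),\\
\mathcal L_\varepsilon\Psi^\varepsilon&=\varepsilon^{-2}L_y\Psi+\varepsilon^{-1}\big(\Psi_xb+a:\Psi_{x\xi}+\Psi_\xi c-\Psi_ye+\Psi_{\xi y}[aZ^*]\big)+O(1+|Z|^2).
\end{aligned}
$$
*The right sides are evaluated at $\xi=x/\varepsilon$, $y=\theta_\varepsilon$. The implied constants depend on $\Psi$ and $R$, but not on $\varepsilon$.*

*Proof.* This is the chain rule. The two remainders are $\Psi_x+\Psi_yZ$ and
$$
\Psi_t+\tfrac12a:\Psi_{xx}+\Psi_xc-\Psi_yf+\Psi_{xy}[aZ^*]+\tfrac12(ZaZ^*):\Psi_{yy}.
$$
To justify it, apply it to mollifications $\Psi^{(j)}$ of $\Psi$ in $\xi$ and let $j\to\infty$. Every derivative involved converges locally uniformly, except $\Psi^{(j)}_{\xi\xi}$. For that term, take a compact box $\kappa$ of parameters $(t,x,y)$ and $q>1+P+Q$. Morrey's inequality in the parameters, integrated over $\xi$, gives
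$$
\Big\|\sup_\kappa|(\Psi^{(j)}-\Psi)_{\xi\xi}|\Big\|_{L^q(\mathbb T)}\le C\|\Psi^{(j)}-\Psi\|_{C^1(\kappa;W^{2,q})}\to0.
$$
So this term converges in $L^q_{\rm loc}$ after substitution.

Here we use the version of $\Psi_{\xi\xi}$ that is continuous in the parameters for almost every $\xi$, which Morrey's inequality provides. With this version, the cell relations of Lemma 2 hold for all parameters outside a single null set of $\xi$. ∎

## 5. Two estimates for the mollified limit system

Let $\zeta_n\in C_b^\infty$ be the approximations from the proof of Lemma 4, applied to (1.4). Denote their data by $\bar\alpha_n,\bar u_n,\bar v_n,H_n$. By uniqueness, the whole sequence converges locally uniformly to $\theta$.

Fix $R_0\ge1$ that bounds $|H|$ and all the functions $|\zeta_n|+|\nabla\zeta_n|$. Take $n>R_0$, so that the cutoff is inactive. Put
$$
R=R_0+1,\qquad h_n(t)=1+\|D^2\zeta_n(t)\|_\infty .
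$$
Each $h_n$ is bounded and continuous. Constants $C$ are now independent of $n$ and $\varepsilon$.

**Lemma 6.** $\displaystyle\int_0^Th_n(t)\,dt=o(\log n)$.

*Proof.* Let $\Gamma$ be the transition density of $\partial_t+\frac12\bar\alpha_n(\zeta_n):D^2$, and write $\Gamma_{t,s}\psi(x)=\int\Gamma(t,x;s,x')\psi(x')\,dx'$. Estimate (2.4) holds uniformly in $n$.

If $\psi$ is bounded and $\omega_\psi(r)=\sup_{|x-x'|\le r}|\psi(x)-\psi(x')|$, then
$$
\|D^2\Gamma_{t,s}\psi\|_\infty\le C\,\frac{\omega_\psi(\sqrt{s-t})}{s-t}. \tag{5.1}
$$
Indeed, $\int D_x^2\Gamma\,dx'=0$, so we may replace $\psi(x')$ by $\psi(x')-\psi(x)$. This difference is at most $(1+|x-x'|/r)\,\omega_\psi(r)$ in norm. Take $r=\sqrt{s-t}$ and use (2.4).

Let $g_n(y,z)=z\bar u_n(y,z)+\bar v_n(y,z)$. On $\{|y|+|z|\le R_0\}$, the function $g_n$ is $Cn$-Lipschitz. The $g_n$ also have a common bounded nondecreasing modulus of continuity $\mu$ there, with $\mu(0+)=0$. Put $\mu_n(r)=\min(Cnr,\mu(r))$.

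The map $x\mapsto(\zeta_n,\nabla\zeta_n)(s,x)$ is $R_0h_n(s)$-Lipschitz. Apply (5.1) to Duhamel's formula
$$
\zeta_n(t)=\Gamma_{t,T}H_n+\int_t^T\Gamma_{t,s}\big[g_n(\zeta_n,\nabla\zeta_n)(s)\big]\,ds .
$$
This gives
$$
h_n(t)\le\frac C{\sqrt{T-t}}+C\int_t^T\frac{\mu_n\big(R_0h_n(s)\sqrt{s-t}\,\big)}{s-t}\,ds .
$$
Integrate in $t$, exchange the integrals, and substitute $r=R_0h_n(s)\sqrt{s-t}$. Splitting the $r$-integral at $1/n$ and $1$, we obtain
$$
\int_0^Th_n\le C+C\int_0^T\!\!\int_0^{R_0\sqrt T\,h_n(s)}\mu_n(r)\,\frac{dr}r\,ds\le C+C\int_{1/n}^1\mu(r)\,\frac{dr}r+C\int_0^T\log h_n .
$$
Since $C\log h\le h/2+C'$, the last term can be absorbed on the left. Since $\mu(0+)=0$, the middle term is $o(\log n)$. ∎

Define the residual of $\zeta_n$ at the value $y$ by
$$
\rho_n(t,x,y)=\partial_t\zeta_n+\tfrac12\bar\alpha(y):D^2\zeta_n+\nabla\zeta_n\,\bar u(y,\nabla\zeta_n)+\bar v(y,\nabla\zeta_n).
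$$

**Lemma 7.** *For $|y|\le R$,*
$$\langle y-\zeta_n,\ \rho_n(t,x,y)\rangle\le Ch_n(t)\big(|y-\zeta_n|^2+1/n\big).$$

*Proof.* Put $z=\nabla\zeta_n$. The equation for $\zeta_n$ gives
$$
\rho_n=\tfrac12\big(\bar\alpha(y)-\bar\alpha_n(\zeta_n)\big):D^2\zeta_n+z\big(\bar u(y,z)-\bar u_n(\zeta_n,z)\big)+\big(\bar v(y,z)-\bar v_n(\zeta_n,z)\big).
$$
By Lemma 3, the first two terms have norm at most $Ch_n(|y-\zeta_n|+1/n)$. This suffices for them, since $|y-\zeta_n|\le2R$.

In the third term, $\bar v_n(\zeta_n,z)$ is an average of values $\bar v(y',z')$ with $|y'-\zeta_n|\le1/n$ and $|z'-z|\le1/n$. The function $\bar v$ is locally bounded and satisfies (A2). So, for each such value,
$$
\langle y-\zeta_n,\ \bar v(y,z)-\bar v(y',z')\rangle\le\langle y-y',\ \bar v(y,z)-\bar v(y',z)\rangle+\frac Cn\le C|y-\zeta_n|^2+\frac{C}n .
$$
Averaging finishes the proof. ∎

## 6. Proof of convergence

Fix a large $n$, and write $\zeta=\zeta_n$, $z=\nabla\zeta(t,x)$ and $G=G(\xi,y,z)$. The symbols $C_n$ and $O_n$ allow dependence on $n$, but never on $\varepsilon$.

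**Step 1. The corrected error.** Put
$$
\alpha_0=a+\hat b_\xi a+a\hat b_\xi^*+\hat b\otimes b+b\otimes\hat b .
$$
By (1.3), $\alpha_0=\alpha-L_y(\hat b\otimes\hat b)$, so $\bar\alpha_0=\bar\alpha$. Define two functions of $(t,x,\xi,y)$:
$$
\chi=z\hat b+\hat e,\qquad F=\partial_t\zeta+\tfrac12\alpha_0:D^2\zeta+zU(\xi,y,G)+V(\xi,y,G).
$$
Then $\chi$ is regular, $z+\chi_\xi=G$, and $\overline F=\rho_n$. By Lemma 2(c), there is a regular $\phi$ such that
$$
|L_y\phi+F-\rho_n|\le1/n\qquad\text{for }|y|\le R. \tag{6.1}
$$
Set
$$
w=\theta_\varepsilon-\zeta-\varepsilon\chi^\varepsilon-\varepsilon^2\phi^\varepsilon\in\mathcal V,\qquad\Delta=Z-G(x/\varepsilon,\theta_\varepsilon,z).
$$

**Step 2. The differential inequality.** We work on the set $\{|\theta_\varepsilon|\le R\}$, with $\xi=x/\varepsilon$ and $y=\theta_\varepsilon$. Since $|G|\le C$, we have $|Z|\le C+|\Delta|$. Lemma 5 gives
$$
w=y-\zeta+O_n(\varepsilon),\qquad\nabla w=\Delta+O_n(\varepsilon)(1+|\Delta|), \tag{6.2}
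$$
and
$$
\begin{aligned}
-\mathcal L_\varepsilon w={}&\varepsilon^{-1}\big(e+zb+L_y\chi\big)\\
&+\partial_t\zeta+\big(\tfrac12a:D^2\zeta+\chi_xb+a:\chi_{x\xi}\big)\\
&+\big(f+zc+\chi_\xi c-\chi_ye+\chi_{\xi y}[aZ^*]\big)\\
&+L_y\phi+O_n(\varepsilon)(1+|\Delta|^2).
\end{aligned}
$$
The first bracket vanishes by (1.3). The second equals $\frac12\alpha_0:D^2\zeta$. The third equals $zU(\xi,y,Z)+V(\xi,y,Z)$. By (A2), replacing $Z$ by $G$ in it costs at most $C|\Delta|$, because $y,z,G$ are bounded independently of $n$ and $\varepsilon$. Thus (6.1) gives
$$
-\mathcal L_\varepsilon w=\rho_n(t,x,y)+O(|\Delta|+1/n)+O_n(\varepsilon)(1+|\Delta|^2). \tag{6.3}
$$

Now $\mathcal L_\varepsilon|w|^2\ge2\langle w,\mathcal L_\varepsilon w\rangle+\lambda|\nabla w|^2$. Using (6.2), (6.3), Lemma 7 and the bound $|\rho_n|\le C_n$, we get
$$
\mathcal L_\varepsilon|w|^2\ge\lambda|\Delta|^2-C|w||\Delta|-Ch_n\big(|w|^2+1/n\big)-C_n\varepsilon(1+|\Delta|^2).
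$$
Apply Young's inequality to $|w||\Delta|$, and take $\varepsilon$ so small that $C_n\varepsilon\le\min(\lambda/4,1/n)$. Then
$$
\mathcal L_\varepsilon|w|^2\ge\tfrac\lambda2|\Delta|^2-C_0h_n(t)\big(|w|^2+1/n\big)\qquad\text{on }\{|\theta_\varepsilon|\le R\}, \tag{6.4}
$$
with $C_0$ independent of $n$ and $\varepsilon$.

**Step 3. The maximum principle.** Put
$$
\Phi=\big(|w|^2+1/n\big)\exp\Big(-C_0\int_t^Th_n\Big),\qquad\delta_n=\frac2n\exp\Big(C_0\int_0^Th_n\Big).
$$
By Lemma 6, $\delta_n=n^{-1+o(1)}\to0$. Also $|w(T)|\le C/n+C_n\varepsilon$. Hence $\Phi(T)\le2/n$ when $n$ is large and $\varepsilon\le\varepsilon_n$, for some $\varepsilon_n>0$.

Let $t_0$ be the smallest time in $[0,T]$ such that $|\theta_\varepsilon|\le R$ on $[t_0,T]\times\mathbb R^P$. On this strip, (6.4) gives
$$\mathcal L_\varepsilon\Phi\ge\tfrac\lambda2\exp\Big(-C_0\int_0^Th_n\Big)|\Delta|^2\ge0 .$$
By (2.2), for $t\ge t_0$ and all $x$,
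$$
|w(t,x)|^2+\frac\lambda2\,\mathbf E\int_t^T|\Delta(s,X_s)|^2ds\le\delta_n, \tag{6.5}
$$
where $X$ is the diffusion of $\mathcal L_\varepsilon$ started at $(t,x)$. For large $n$, after decreasing $\varepsilon_n$, it follows that
$$
|\theta_\varepsilon-\zeta_n|\le2\sqrt{\delta_n}\le\tfrac12\qquad\text{on }[t_0,T]\times\mathbb R^P .
$$
In particular $|\theta_\varepsilon(t_0,\cdot)|\le R-\frac12$. For fixed $\varepsilon$, the function $\theta_\varepsilon$ is uniformly continuous by (2.3). Minimality of $t_0$ therefore forces $t_0=0$.

We have proved that $\|\theta_\varepsilon-\zeta_n\|_\infty\le2\sqrt{\delta_n}$ for all large $n$ and all $\varepsilon\le\varepsilon_n$. Taking $\varepsilon\le\min(\varepsilon_n,\varepsilon_m)$ gives $\|\zeta_n-\zeta_m\|_\infty\le2\sqrt{\delta_n}+2\sqrt{\delta_m}$. Letting $m\to\infty$ gives $\|\zeta_n-\theta\|_\infty\le2\sqrt{\delta_n}$. Therefore
$$
\|\theta_\varepsilon-\theta\|_\infty\le4\sqrt{\delta_n}\qquad\text{for }\varepsilon\le\varepsilon_n .
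$$
Since $\delta_n\to0$, Theorem 1 is proved. ∎

## 7. The probabilistic counterpart

This section is not needed for Theorem 1. Assume $(\mathcal H)$ and the centering conditions. Let $B$ be a Brownian motion with its augmented filtration. Consider
$$
dX^\varepsilon=(\varepsilon^{-1}b+c)\,ds+\sigma\,dB,\qquad dY^\varepsilon=-(\varepsilon^{-1}e+f)\,ds+Z^\varepsilon\sigma\,dB,
$$
with $X^\varepsilon_t=x$, $Y_T^\varepsilon=H(X_T^\varepsilon)$ and coefficients evaluated at $(X^\varepsilon/\varepsilon,Y^\varepsilon,Z^\varepsilon)$. Consider also
$$
dX^0=\bar u\,ds+\bar\alpha^{1/2}dB,\qquad dY^0=-\bar v\,ds+Z^0\bar\alpha^{1/2}dB,
$$
with $X_t^0=x$, $Y_T^0=H(X_T^0)$ and coefficients evaluated at $(Y^0,Z^0)$.

We quote from [D02], as [D04] does, that a forward–backward system has a unique square-integrable progressively measurable solution if it satisfies (A1), (A2) and the spatial conditions listed after (A3), and its diffusion coefficient is bounded and Lipschitz. Lemma 3 shows that this applies to the limit system too.

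The solutions are given by
$$
(Y^\varepsilon_s,Z^\varepsilon_s)=(\theta_\varepsilon,\nabla\theta_\varepsilon)(s,X_s^\varepsilon),\qquad(Y^0_s,Z^0_s)=(\theta,\nabla\theta)(s,X^0_s).
$$
Indeed, after this substitution each forward equation has a bounded measurable drift and a bounded nondegenerate diffusion coefficient that is Lipschitz in $x$. It therefore has a strong solution [V], and Itô's formula gives the backward equation.

Put $\hat Z^\varepsilon=Z^\varepsilon-\hat e_\xi(X^\varepsilon/\varepsilon,Y^\varepsilon)$.

**Theorem 8.**

(i) *As $\varepsilon\to0$, uniformly in $(t,x)$,*
$$
\mathbf E\sup_{t\le s\le T}|Y_s^\varepsilon-\theta(s,X_s^\varepsilon)|^2+\mathbf E\int_t^T\big|\hat Z_s^\varepsilon-\nabla\theta(s,X_s^\varepsilon)(I+\hat b_\xi)(X_s^\varepsilon/\varepsilon,Y_s^\varepsilon)\big|^2ds\to0 .
$$

(ii) *Let $\varphi(s,\xi,x,y,z)$ be bounded and Borel, and uniformly continuous in $(s,x,y,z)$ on compact sets, uniformly in $\xi$. Let $\bar\varphi(s,x,y,z)$ be the $p$-average of $\varphi(s,\xi,x,y,z(I+\hat b_\xi))$. Then, in law for the uniform topology,*
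$$
\Big(X^\varepsilon,\ Y^\varepsilon,\ \int_t^\cdot\hat Z^\varepsilon\sigma\,dB,\ \int_t^\cdot\varphi(r,X^\varepsilon/\varepsilon,X^\varepsilon,Y^\varepsilon,\hat Z^\varepsilon)\,dr\Big)
$$
*converges to*
$$
\Big(X^0,\ Y^0,\ \int_t^\cdot Z^0\bar\alpha^{1/2}dB,\ \int_t^\cdot\bar\varphi(r,X^0,Y^0,Z^0)\,dr\Big).
$$

*Proof.* (i) The first term is at most $\|\theta_\varepsilon-\theta\|_\infty^2$. For $\varepsilon\le\varepsilon_n$, (6.5) bounds the second by
$$C\delta_n+C\int_0^T\|\nabla\zeta_n(s)-\nabla\theta(s)\|_\infty^2\,ds .$$
The integrand is uniformly bounded. It tends to zero for each $s<T$, because $\zeta_n\to\theta$ uniformly and the $\nabla\zeta_n(s)$ are uniformly Hölder on $\mathbb R^P$. This proves (i).

(ii) Work along a sequence $\varepsilon\to0$ and drop the superscript $\varepsilon$ on processes. Write $o(1)$ for a process that tends to zero uniformly in time, in probability. For small $\varepsilon$ we have $|Y|\le R$, and (i) gives $\mathbf E\int_t^T|Z|^2\le C$.

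*Tightness.* Put $N_s=\int_t^s(I+\hat b_\xi)\sigma\,dB$. Apply Itô's formula and Lemma 5 to the function $x+\varepsilon\hat b^\varepsilon$. Then use (i) to replace $Z_r$ by $G_r=G(X_r/\varepsilon,Y_r,\nabla\theta(r,X_r))$. This gives
$$
X_s=x+\int_t^sU(X_r/\varepsilon,Y_r,G_r)\,dr+N_s+o(1). \tag{7.1}
$$
The drift here and the integrand of $N$ are uniformly bounded, so $(X,N)$ is tight.

*Averaging.* Let $F(r,x,\xi,y)$ be bounded and Borel for $|y|\le R$, and uniformly continuous in $(r,x,y)$ on compact subsets of $\{r<T\}$, uniformly in $\xi$. We claim that
$$
\int_t^sF(r,X_r,X_r/\varepsilon,Y_r)\,dr=\int_t^s\overline F(r,X_r,\theta(r,X_r))\,dr+o(1). \tag{7.2}
$$
By boundedness and tightness, we may multiply $F$ by a continuous cutoff in $(r,x)$ with compact support in $\{r<T\}$. Take $\phi$ from Lemma 2(c). Itô's formula for $\varepsilon^2\phi^\varepsilon$ and Lemma 5 give $\int_t^sL_y\phi\,dr=o(1)$. Hence $|\int_t^s(F-\overline F)\,dr|\le T\delta+o(1)$, where $\delta$ is arbitrary. Finally, $\overline F$ is uniformly continuous, so (i) lets us replace $Y_r$ by $\theta(r,X_r)$ in it. This proves (7.2).

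*Identification.* Put $\beta=\bar u(\theta,\nabla\theta)$ and $A=\bar\alpha(\theta)$. These functions are bounded, and continuous for $r<T$. By (7.1) and (7.2),
$$
X_s=x+\int_t^s\beta(r,X_r)\,dr+N_s+o(1),\qquad\langle N\rangle_s=\int_t^sA(r,X_r)\,dr+o(1).
$$
The brackets $\langle N\rangle$ are uniformly bounded, so the martingale properties of $N$ and $NN^*-\langle N\rangle$ pass to the limit. Every limit point of $X$ therefore solves the martingale problem for $(A,\beta)$, and the limit of $N$ is its martingale part. By uniqueness in law, $(X,N)$ converges to $(X^0,\int_t^\cdot\bar\alpha^{1/2}dB)$.

By (i), Doob's inequality and (7.2), the other three components equal, up to $o(1)$,
$$
\theta(s,X_s),\qquad\int_t^s\nabla\theta(r,X_r)\,dN_r,\qquad\int_t^s\bar\varphi\big(r,X_r,\theta(r,X_r),\nabla\theta(r,X_r)\big)\,dr .
$$
The first and third are continuous functionals of $X$. The Riemann sums of the second are continuous functionals of $(X,N)$. By Doob's inequality, they approximate it in $L^2$ for the supremum norm, uniformly along the sequence and for the limit process. Indeed, $d\langle N\rangle\le C\,dr$, the sequence $X$ is tight, and $\nabla\theta$ is bounded and is continuous for $r<T$. The joint convergence follows. ∎
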